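# A short proof of the variational Hörmander multiplier theorem, with optimal smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleaval and Kriegler proved that a Hörmander functional calculus for an operator $A$ on a UMD lattice implies $q$-variation estimates for $t\mapsto m(tA)f$. We give a short proof from an elementary case of Krivine's inequality, which we prove, and Parseval's identity. For multipliers vanishing at the origin, the proof works in every Banach function lattice with the Fatou property and includes $q=2$. It lowers the loss of smoothness from more than $3/2$ derivatives to any number above $1/2$, which is optimal. It also replaces summability over dyadic scales by square summability, answering a question of Deleaval and Kriegler. Their second main theorem, on time-dependent data, follows from the same estimate.

## 1. Introduction

### Notation

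The Fourier transform is unitary, $\langle\xi\rangle=(1+\xi^2)^{1/2}$, and $W^r=W^r_2(\mathbb R)$ has norm $\|\langle\xi\rangle^r\hat h\|_2$. Fix a nonzero $\phi\in C_c^\infty(0,\infty)$. For functions on $(0,\infty)$ put
$$
\|m\|_{\Lambda^r}=\|m\circ\exp\|_{W^r},\qquad [m]_r=\sup_{R>0}\|\phi\, m(R\,\cdot)\|_{W^r}.
$$
Different choices of $\phi$ give equivalent quantities. For $\alpha>1/2$, the Hörmander class $\mathcal H^\alpha_2$ has norm $|m(0)|+[m]_\alpha$. A $0$-sectorial operator $A$ on $X$ has an *$\mathcal H^\alpha_2$ calculus* if its holomorphic calculus extends to a bounded homomorphism $\mathcal H^\alpha_2\to B(X)$. We write $C_A$ for the norm of this homomorphism. The $q$-variation norm is
$$
\|a\|_{V^q}=\sup_{t_0<\dots<t_k}\Big(|a(t_0)|^q+\sum_{i=1}^k|a(t_i)-a(t_{i-1})|^q\Big)^{1/q}.
$$
It decreases with $q$ and dominates $\sup|a|$.

A *function lattice* is a Banach space $X$ of measurable functions on a $\sigma$-finite measure space with two properties:

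- If $g$ is measurable, $f\in X$ and $|g|\le|f|$, then $g\in X$ and $\|g\|\le\|f\|$.
- (Fatou property.) If $0\le f_k\uparrow f$ and $\sup\|f_k\|<\infty$, then $f\in X$ and $\|f\|=\sup\|f_k\|$.

For a function $F$ with values in a Banach space $E$, we write $\|F\|_{X(E)}=\big\|\,\|F(\cdot)\|_E\big\|_X$.

The spaces in [DK2] are $X=L^p(\Omega,Y)$, where $1<p<\infty$, $\Omega$ is $\sigma$-finite and $Y$ is a UMD lattice of functions on $\Omega'$. They are reflexive function lattices on $\Omega\times\Omega'$.

### Known results

Let $\varphi$ be smooth and supported in $[\frac12,2]$, with $\sum_{n\in\mathbb Z}\varphi(2^{-n}\lambda)=1$ for $\lambda>0$. Let $\chi$ be smooth, equal to $1$ on $(0,2]$ and supported in $(0,4]$.

**Theorem A** (Deleaval–Kriegler [DK2, Theorems 1.3 and 3.3]). *Let $A$ have an $\mathcal H^\alpha_2$ calculus on $X=L^p(\Omega,Y)$. Let $2<q<\infty$ and*
$$
c>\alpha+1+\max\Big(\frac12,\frac1{\operatorname{type}X}-\frac1{\operatorname{cotype}X}\Big).\tag{1}
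$$
*Then $\|t\mapsto m(tA)f\|_{X(V^q)}\lesssim C_m\|f\|_X$ in each of the following cases.*

*(a) $\operatorname{supp}m\subset[\frac12,2]$, and $C_m=\|m\|_{W^c}$.*

*(b) $m(0)=0$, and $C_m=\sum_{n\in\mathbb Z}\|\varphi\, m(2^n\cdot)\|_{W^c}$.*

*(c) $A=A_0\otimes\mathrm{Id}_Y$, where $A_0$ is $0$-sectorial on $L^p(\Omega)$ and each $e^{-tA_0}$ is contractively regular (for example, a positive contraction); $m|_{[0,1]}\in C^1[0,1]$; and*
$$
C_m=|m(0)|+[m'\chi]_{c-1}+\sum_{n\ge0}\|\varphi\, m(2^n\cdot)\|_{W^c}.
$$

The proof in [DK2] reduces to the main estimate of the earlier paper [DK1]. That estimate uses a Littlewood–Paley decomposition for $A$, an expansion in the wave operators $e^{isA}$, and the Kriegler–Weis theorem that a Hörmander calculus becomes $R$-bounded after a loss of derivatives. The last step brings in Pisier's property $(\alpha)$, type and cotype. I know of no other proof of Theorem A. In [DK2, Section 7] the authors ask whether the sum in (b) can be replaced by a sum of squares.

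More is known under heat kernel assumptions. Chen, Lin, Wu and Yan [CLWY] prove maximal estimates under a square summability condition, assuming Gaussian bounds. Y. Chen [C] proves sparse bounds for the $q$-variation, $q>2$, when $m\in\Lambda^c$ and $A$ is self-adjoint with generalized Gaussian bounds. On $L^p$ his condition is $c>\nu|1/p-1/2|+1/2$, where $\nu$ is the doubling dimension. Wróbel [W] earlier deduced maximal estimates on scalar $L^p$ spaces from a Mihlin–Hörmander calculus. None of these results contains Theorem A.

### What is new

**Theorem 1.** *Let $A$ have an $\mathcal H^\alpha_2$ calculus on a function lattice $X$. Let $\beta>1/2$, $m\in\Lambda^{\alpha+\beta}$, $m(0)=0$ and $f\in X$. Then the functions $m(tA)f$ have representatives such that $t\mapsto m(tA)f(x)$ is continuous for almost every $x$, and*
$$
\|t\mapsto m(tA)f\|_{X(V^2)}\lesssim\|t\mapsto m(tA)f\|_{X(\Lambda^\beta)}\lesssim C_A\|m\|_{\Lambda^{\alpha+\beta}}\|f\|_X .
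$$
*The implied constants depend only on $\alpha$, $\beta$ and the fixed cutoff $\phi$.*

**Corollary 2.** *Theorem A holds with (1) replaced by $c>\alpha+1/2$, and with the sums in (b) and (c) replaced by $\ell^2$ norms. In (a) and (b), one may take $q=2$, and $X$ may be any function lattice.*

Section 2 contains the whole proof of Theorem 1. It uses only basic facts about Sobolev spaces and the linearity and boundedness of the calculus. The operator $A$ is never decomposed, and no geometric property of $X$ enters.

Section 3 deduces Corollary 2. In case (c) we quote, exactly as [DK2] does, the earlier theorem of Hong and Ma for the single multiplier $e^{-\lambda}$. Sections 4 and 5 are supplements, on time-dependent data and on the optimality of $c>\alpha+1/2$. No result of [DK1] or [DK2] is used.

Several of the ideas are old. Estimating paths in $\Lambda^\beta$ is taken from [DK1, DK2], who follow Mauceri and Meda [MM]. Extending a calculus to Hilbert-valued symbols is familiar for the $H^\infty$ calculus [HH], and square functions for the Hörmander calculus are studied in [K]. Lemmas 3 and 4 below are classical. The new point is that a Hörmander calculus defines an operator on $c_0(W^\alpha)$, so Krivine's inequality extends it to Hilbert-valued symbols with no loss of smoothness.

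## 2. Proof of Theorem 1

### Two elementary lemmas

The first lemma is a special case of Krivine's inequality [LT, Theorem 1.f.14]. We prove it by the usual truncation argument for Grothendieck's inequality (compare [DJT, Chapter 1]).

**Lemma 3.** *Let $H$ be a Hilbert space and let $T:c_0(\mathbb Z;H)\to X$ be bounded and linear. For all $z_1,\dots,z_J\in c_0(\mathbb Z;H)$,*
$$
\Big\|\Big(\sum_j|Tz_j|^2\Big)^{1/2}\Big\|_X\le 12\sqrt3\,\|T\|\,\sup_n\Big(\sum_j\|z_j(n)\|_H^2\Big)^{1/2}.
$$

*Proof.* Let $\varepsilon_j$ be independent random signs. For vectors $h_j$ in a Hilbert space, put $S=\sum\varepsilon_jh_j$ and $\sigma^2=\sum\|h_j\|^2$. Expanding gives $\mathbb E\|S\|^2=\sigma^2$ and the first inequality below. Hölder's inequality then gives the second:
$$
\mathbb E\|S\|^4\le3\sigma^4,\qquad \sigma\le\sqrt3\,\mathbb E\|S\|.\tag{2}
$$

Assume $\|T\|=1$. By density, we may assume that the $z_j$ are supported in a finite set $I\subset\mathbb Z$. Let $K$ be the best constant in the lemma for families supported in $I$, of any finite length. Take such a family with $\sum_j\|z_j(n)\|^2\le1$ for all $n$, and put $Z=\sum\varepsilon_jz_j$. Applying (2) pointwise gives
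$$
\Big\|\Big(\sum_j|Tz_j|^2\Big)^{1/2}\Big\|_X\le\sqrt3\,\big\|\mathbb E|TZ|\big\|_X.\tag{3}
$$
The right side is at most $\sqrt3\,\mathbb E\|Z\|\le\sqrt3\,|I|$, so $K<\infty$.

Write $Z=Z'+Z''$, where $Z'(n)=Z(n)$ if $\|Z(n)\|\le6$ and $Z'(n)=0$ otherwise. Then $\|\mathbb E|TZ'|\|_X\le6$. By (2), $\mathbb E\|Z''(n)\|^2\le3/36$ for every $n$. Apply the definition of $K$ to the family $2^{-J/2}Z''(\varepsilon)$, $\varepsilon\in\{\pm1\}^J$. This gives
$$
\big\|\mathbb E|TZ''|\big\|_X\le\big\|(\mathbb E|TZ''|^2)^{1/2}\big\|_X\le K/\sqrt{12}.
$$
Hence (3) yields $K\le6\sqrt3+K/2$. ∎

The second lemma is a form of Peetre's embedding. Inequality (4) is a standard tool for variation estimates; see [JSW].

**Lemma 4.** *If $\beta>1/2$, then $\|h\|_{V^2}\lesssim\|h\|_{W^\beta}$ for the continuous representative of $h$.*

*Proof.* For real $y,z$ we have $|y-z|^2\le2\big|y|y|-z|z|\big|$. So a real $g\in W^1$ satisfies $|g(b)-g(a)|^2\le4\int_a^b|gg'|$. This includes $a=-\infty$, where $g$ vanishes. Adding real and imaginary parts gives the same inequality for complex $g$. Summing over disjoint intervals, we get
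$$
\|g\|_{V^2}^2\le4\|g\|_2\|g'\|_2.\tag{4}
$$
Write $h=\sum_{k\ge0}h_k$, where $\hat h_k$ is the restriction of $\hat h$ to $2^k\le\langle\xi\rangle<2^{k+1}$. By (4), $\|h_k\|_{V^2}\lesssim2^{k(1/2-\beta)}\|h\|_{W^\beta}$, which is summable. ∎

### The proof

We use the variables $\lambda=e^u$ and $t=e^s$. Fix a real $\eta\in C_c^\infty(-1,1)$ whose translates $\eta_n=\eta(\cdot-n)$ satisfy $\sum_n\eta_n^2=1$. For a function $b$ on $\mathbb R$, let $b(\log A)$ be the operator whose symbol is $b\circ\log$, extended by $0$ at the origin. Sobolev spaces are stable under smooth cutoffs and, locally, under smooth changes of variable. The hypothesis therefore gives
$$
\|b(\log A)\|\lesssim C_A\sup_n\|\eta_nb\|_{W^\alpha}.\tag{5}
$$
Put $M=m\circ\exp\in W^{\alpha+\beta}$, so that $m(e^sA)=M(s+\log A)$.

**Step 1: square functions.** Define
$$
T:c_0(\mathbb Z;W^\alpha)\to X,\qquad Tz=\Big(\sum_n\eta_nz(n)\Big)(\log A)f .
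$$
Since $\eta_k\eta_n=0$ for $|k-n|>1$, (5) gives $\|T\|\lesssim C_A\|f\|$. If $b\in W^\alpha$, then $(\eta_nb)_n\in c_0(\mathbb Z;W^\alpha)$, by the density of $C_c^\infty$ in $W^\alpha$. The operator $T$ sends this sequence to $b(\log A)f$. So Lemma 3 and the Fatou property give, for any sequence $(b_j)$ in $W^\alpha$,
$$
\Big\|\Big(\sum_j|b_j(\log A)f|^2\Big)^{1/2}\Big\|_X\lesssim C_A\|f\|\,\sup_n\Big(\sum_j\|\eta_nb_j\|_{W^\alpha}^2\Big)^{1/2}.\tag{6}
$$

**Step 2: Parseval's identity.** Choose an orthonormal basis $(e_j)$ of $W^\beta$ consisting of Schwartz functions, and expand the translates of $M$ in it:
$$
M(\cdot+u)=\sum_jb_j(u)e_j,\qquad b_j(u)=\int e^{iu\xi}\hat M(\xi)\overline{\hat e_j(\xi)}\langle\xi\rangle^{2\beta}\,d\xi.\tag{7}
$$
Each $b_j$ lies in $W^\alpha$, because $\hat e_j\langle\xi\rangle^{2\beta}$ is bounded. Moreover,
$$
\widehat{\eta_nb_j}(\tau)=\int\hat\eta_n(\tau-\xi)\hat M(\xi)\overline{\hat e_j(\xi)}\langle\xi\rangle^{2\beta}\,d\xi .
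$$
The functions $\langle\xi\rangle^\beta\hat e_j$ form an orthonormal basis of $L^2$, and $|\hat\eta_n|=|\hat\eta|$. By Parseval's identity and $\langle\tau\rangle^2\le2\langle\tau-\xi\rangle^2\langle\xi\rangle^2$,
$$
\begin{aligned}
\sum_j\|\eta_nb_j\|_{W^\alpha}^2
&=\iint\langle\tau\rangle^{2\alpha}|\hat\eta(\tau-\xi)|^2|\hat M(\xi)|^2\langle\xi\rangle^{2\beta}\,d\xi\,d\tau\\
&\le2^\alpha\|\eta\|_{W^\alpha}^2\|M\|_{W^{\alpha+\beta}}^2 .
\end{aligned}\tag{8}
$$
By (6) and (8), the series
$$
(Qf)(x)=\sum_j\big(b_j(\log A)f\big)(x)\,e_j
$$
converges in $W^\beta$ for almost every $x$, and
$$
\|Qf\|_{X(W^\beta)}\lesssim C_A\|M\|_{W^{\alpha+\beta}}\|f\|_X.\tag{9}
$$

**Step 3: $Qf$ is the required path.** Fix $s\in\mathbb R$. Evaluation at $s$ is bounded on $W^\beta$. Hence $\sum_j|e_j(s)|^2<\infty$, and (7) gives $M(s+u)=\sum_je_j(s)b_j(u)$ for every $u$. By Cauchy–Schwarz and (8),
$$
\sup_n\Big\|\eta_n\Big(M(s+\cdot)-\sum_{j\le J}e_j(s)b_j\Big)\Big\|_{W^\alpha}\lesssim\Big(\sum_{j>J}|e_j(s)|^2\Big)^{1/2}\|M\|_{W^{\alpha+\beta}}\longrightarrow0 .
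$$
By (5), the sums $\sum_{j\le J}e_j(s)b_j(\log A)f$ converge to $m(e^sA)f$ in $X$, so a subsequence converges almost everywhere. Thus $x\mapsto(Qf)(x)(s)$ represents $m(e^sA)f$. Theorem 1 now follows from (9) and Lemma 4. ∎

## 3. Proof of Corollary 2

Take $\beta=c-\alpha>1/2$ in Theorem 1. It remains to compare norms of multipliers. For $\psi\in C_c^\infty(0,\infty)$ and $r\ge0$,
$$
\Big\|\sum_n(\psi g_n)(2^{-n}\cdot)\Big\|_{\Lambda^r}\lesssim\Big(\sum_n\|g_n\|_{W^r}^2\Big)^{1/2}.\tag{10}
$$
For integer $r$ this follows from the chain rule and the bounded overlap of the supports. The general case follows by interpolation. From now on we take $\psi=1$ on $[\frac12,2]$.

**Cases (a) and (b).** In (a), apply (10) with the single term $g_0=m$. In (b), take $g_n=\varphi\,m(2^n\cdot)$ to get
$$
\|m\|_{\Lambda^c}\lesssim\Big(\sum_n\|\varphi\,m(2^n\cdot)\|_{W^c}^2\Big)^{1/2}.\tag{11}
$$
Theorem 1 gives both assertions.

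The introduction of [DK2] uses, in place of $\varphi$, a cutoff $\varphi_0\in C_c^\infty(0,\infty)$ equal to $1$ on $(1,2)$. For that cutoff, (11) follows from (10) with $\psi=\overline{\varphi_0}/\sum_n|\varphi_0(2^{-n}\cdot)|^2$.

**Case (c).** We use the following theorem of Hong and Ma [HM, (1.3) in the arXiv version], due to Le Merdy and Xu [LMX] when $Y=\mathbb C$.

> Let $1<p<\infty$ and $2<q<\infty$. Let $(T_t)$ be a bounded analytic semigroup of contractively regular operators on $L^p(\Omega)$, and let $Y$ be a UMD lattice with the Fatou property. Then $\|t\mapsto T_tf\|_{X(V^q)}\lesssim\|f\|_X$ for $X=L^p(\Omega,Y)$.

It applies to $T_t=e^{-tA_0}$, since $A_0$ is $0$-sectorial. By Theorem 1, it therefore suffices to bound $m_1(\lambda)=m(\lambda)-m(0)e^{-\lambda}$ in $\Lambda^c$.

Put $k=m'\chi$ and $v(\lambda)=\int_0^1k(r\lambda)\,dr$. Dilation invariance gives $[v]_{c-1}\le[k]_{c-1}$. Since $\lambda v'=k-v$, it follows that $[v]_c\lesssim[k]_{c-1}$. Also $m(\lambda)-m(0)=\lambda v(\lambda)$ on $(0,1]$. With $\varphi_n=\varphi(2^{-n}\cdot)$, we thus have
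$$
m_1=\sum_{n\ge0}\varphi_nm+\sum_{n<0}\varphi_n\,\lambda v+m(0)\Big(\sum_{n<0}\varphi_n-e^{-\lambda}\Big).
$$
The first sum is controlled by (10). The $n$th term of the second sum has $\Lambda^c$ norm $O(2^n[v]_c)$. The last bracket is a fixed Schwartz function of $\log\lambda$. Hence
$$
\|m_1\|_{\Lambda^c}\lesssim|m(0)|+[m'\chi]_{c-1}+\Big(\sum_{n\ge0}\|\varphi\,m(2^n\cdot)\|_{W^c}^2\Big)^{1/2}.\qquad∎
$$

## 4. Time-dependent data

**Theorem 5.** *Let $A$ have an $\mathcal H^\alpha_2$ calculus on a reflexive function lattice $X$. Let $0\le\beta\le\gamma$, $\gamma>1/2$, $m\in\Lambda^{\alpha+\gamma}$ and $m(0)=0$. Then*
$$
\|t\mapsto m(tA)f_t\|_{X(\Lambda^\beta)}\lesssim C_A\|m\|_{\Lambda^{\alpha+\gamma}}\|t\mapsto f_t\|_{X(\Lambda^\beta)} .
$$
*For $\beta\le1/2$, where point values are undefined, the operator is the continuous extension from $X\otimes\Lambda^\beta$.*

This contains the second main theorem of [DK2] (Theorems 1.5 and 5.1). There the constant is $\sum_n\|\varphi\,m(2^n\cdot)\|_{W^c_1}$, and $c-\beta$ satisfies (1), so $c>\alpha+\beta+3/2$. Since $|\hat g(\xi)|\lesssim\langle\xi\rangle^{-c}\|g\|_{W^c_1}$, we have $W^c_1\hookrightarrow W^{\alpha+\beta+1}$. By (11), Theorem 5 applies with $\gamma=\beta+1$. For $\beta>1/2$ the maximal estimate follows from $\Lambda^\beta\hookrightarrow C_0(0,\infty)$.

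*Proof.* We again use the variable $s=\log t$. Let $h_1,\dots,h_k$ be orthonormal in $W^\beta$, and let $g_1,\dots,g_k\in W^\gamma$. We claim that
$$
\Big\|\sum_ig_ih_i\Big\|_{W^\beta}^2\lesssim\sum_i\|g_i\|_{W^\gamma}^2.\tag{12}
$$
Since $\langle\tau\rangle^{2\beta}\lesssim\langle\xi\rangle^{2\beta}+\langle\tau-\xi\rangle^{2\beta}$ and $\beta\le\gamma$,
$$
\int\frac{\langle\tau\rangle^{2\beta}\,d\xi}{\langle\xi\rangle^{2\gamma}\langle\tau-\xi\rangle^{2\beta}}\lesssim\int\big(\langle\xi\rangle^{-2\gamma}+\langle\tau-\xi\rangle^{-2\gamma}\big)\,d\xi\lesssim1 .
$$
Apply Cauchy–Schwarz to the integral defining $\sum_i\hat g_i*\hat h_i$. The left side of (12) is then at most a constant times
$$
\iint\langle\xi\rangle^{2\gamma}\langle\zeta\rangle^{2\beta}\Big|\sum_i\hat g_i(\xi)\hat h_i(\zeta)\Big|^2d\zeta\,d\xi=\sum_i\|g_i\|_{W^\gamma}^2 .
$$

Now let $F=\sum_if_i\otimes h_i$, with $f_i\in X$. Let $Q:X\to X(W^\gamma)\cong X(\ell^2)$ be the operator in (9), with $\gamma$ in place of $\beta$. The path $s\mapsto m(e^sA)F(s)$ is $\sum_ih_i\,Qf_i$.

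We use the general form of Krivine's inequality [LT, Theorem 1.f.14]: every bounded operator $R$ between Banach lattices satisfies
$$
\Big\|\Big(\sum|Rf_i|^2\Big)^{1/2}\Big\|\le C\|R\|\,\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|
$$
with an absolute constant $C$. Applying (12) pointwise and then taking $R=Q$, we get
$$
\Big\|\sum_ih_i\,Qf_i\Big\|_{X(W^\beta)}\lesssim\Big\|\Big(\sum_i\|Qf_i\|_{W^\gamma}^2\Big)^{1/2}\Big\|_X\lesssim\|Q\|\,\|F\|_{X(W^\beta)} .
$$
A reflexive lattice is order continuous, so such $F$ are dense in $X(W^\beta)$. If $\beta>1/2$, evaluation at $s$ is continuous from $X(W^\beta)$ to $X$, so the extension is still given by $m(e^sA)F(s)$. ∎

## 5. The smoothness threshold is optimal

**Proposition 6.** *For every $\alpha>1/2$ there are an operator $A$ with an $\mathcal H^\alpha_2$ calculus on $L^2(\mathbb R)$ and a function $f\in L^2(\mathbb R)$ for which no estimate*
$$
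\Big\|\sup_{t>0}|m(tA)f|\Big\|_2\le C\|m\|_{W^{\alpha+1/2}},\qquad m\in C_c^\infty(\tfrac12,2),
$$
*holds.*

*Proof.* We use Strichartz's multiplier theorem [S]: for $\alpha>1/2$,
$$
\|bh\|_{W^\alpha}\lesssim\sup_n\|\eta_nb\|_{W^\alpha}\,\|h\|_{W^\alpha}.
$$
Let $A_1$ be multiplication by $e^u$ on $W^\alpha$, with its maximal domain. The functions $z/(z-e^u)$ and each of their $u$-derivatives are bounded, uniformly for $z$ outside any fixed sector around the positive axis. Thus $A_1$ is $0$-sectorial, and multiplication by $m(e^u)$ is an $\mathcal H^\alpha_2$ calculus for it.

The operator $U=(1-\partial_u^2)^{\alpha/2}$ is unitary from $W^\alpha$ to $L^2$. Set $A=UA_1U^{-1}$ and $f=U\theta$, where $\theta\in C_c^\infty(\mathbb R)$ equals $1$ on $[-1,1]$. If $M=m\circ\exp\in C_c^\infty(-\frac12,\frac12)$ and $|s|\le\frac12$, then
$$
m(e^sA)f(x)=(UM)(x+s).
$$
Taking $s=-x$ for $|x|\le\frac12$ shows that $\|\sup_t|m(tA)f|\|_2\ge|UM(0)|$.

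Choose a nonzero $\rho\in C_c^\infty(-\frac12,\frac12)$ with $\hat\rho\ge0$, and let $M_N=\sum_{k=1}^N2^{-k\alpha}\rho(2^k\cdot)$. Then
$$
UM_N(0)=\frac1{\sqrt{2\pi}}\sum_{k=1}^N2^{-k\alpha}\int\langle2^k\xi\rangle^\alpha\hat\rho(\xi)\,d\xi\gtrsim N .
$$
On the other hand, splitting the next sum at $2^k=|\xi|$ gives
$$
|\hat M_N(\xi)|\lesssim\sum_{k=1}^N2^{-k(\alpha+1)}\langle2^{-k}\xi\rangle^{-\alpha-3}\lesssim\langle\xi\rangle^{-\alpha-1}\langle2^{-N}\xi\rangle^{-1}.
$$
Hence $m_N=M_N\circ\log$ satisfies
$$
\|m_N\|_{W^{\alpha+1/2}}^2\lesssim\|M_N\|_{W^{\alpha+1/2}}^2\lesssim\int\langle\xi\rangle^{-1}\langle2^{-N}\xi\rangle^{-2}\,d\xi\lesssim N .
$$
The proposed estimate would give $N\lesssim\sqrt N$, which is false. ∎

## References

[C] Y. Chen, *Sparse domination for $q$-variation associated with functional calculus*, arXiv:2610.38711.

[CLWY] P. Chen, X. Lin, L. Wu and L. Yan, *On maximal functions generated by Hörmander-type spectral multipliers*, arXiv:2410.01164.

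[DK1] L. Deleaval and C. Kriegler, *Maximal Hörmander functional calculus on $L^p$ spaces and UMD lattices*, arXiv:2203.03263.

[DK2] L. Deleaval and C. Kriegler, *$q$-variational Hörmander functional calculus and Schrödinger and wave maximal estimates*, arXiv:2404.01893.

[DJT] J. Diestel, H. Jarchow and A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.

[HH] B. Haak and M. Haase, *Square function estimates and functional calculi*, preprint, 2013.

[HM] G. Hong and T. Ma, *Vector valued $q$-variation for ergodic averages and analytic semigroups*, J. Math. Anal. Appl. 437 (2016). Preprint version: *Vector valued $q$-variation for differential operators and semigroups II*, arXiv:1411.1254.

[JSW] R. Jones, A. Seeger and J. Wright, *Strong variational and jump inequalities in harmonic analysis*, Trans. Amer. Math. Soc. 360 (2008).

[K] C. Kriegler, *Hörmander type functional calculus and square function estimates*, arXiv:1201.4830.

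[LMX] C. Le Merdy and Q. Xu, *Strong $q$-variation inequalities for analytic semigroups*, Ann. Inst. Fourier 62 (2012); arXiv:1103.2874.

[LT] J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.

[MM] G. Mauceri and S. Meda, *Vector-valued multipliers on stratified groups*, Rev. Mat. Iberoamericana 6 (1990).

[S] R. Strichartz, *Multipliers on fractional Sobolev spaces*, J. Math. Mech. 16 (1967).

[W] B. Wróbel, *On the consequences of a Mihlin–Hörmander functional calculus: maximal and square function estimates*, arXiv:1507.08114.
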